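\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\opn}{\overline{\mathfrak n}}
\newcommand{\oN}{\overline{N}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Slopes of roots and the structure of q-W algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sevostyanov's description of Poisson q-W algebras by projection operators of Zhelobenko type. The normal ordering on which this description rests is obtained by sorting the roots according to the ratio of two linear forms. One inclusion of subsets of the group then gives both the cross--section theorem and the formula for the projection. We also correct a companion formula for the reduced Poisson bracket.
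\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main result of \cite{S3}. Let $G$ be a complex semisimple group and $s$ an element of its Weyl group. In \cite{S1} Sevostyanov attached to $s$ a unipotent subgroup $N$, a subvariety $\cC=NZs^{-1}N$ of $G$, and a cross--section $\Sigma=N_sZs^{-1}$ for the conjugation action of $N$ on $\cC$. The algebra $\CC[\Sigma]\simeq\CC[\cC]^N$, with a bracket obtained by reduction, is the Poisson q-W algebra. According to \cite[Propositions 2.9, 2.10]{S3}, the projection $\Pi:\CC[\cC]\to\CC[\cC]^N$ defined by the cross--section factors as $\Pi_1\circ\dots\circ\Pi_d$. Here $\Pi_p$ is induced by conjugation by an element of a single root subgroup, whose parameter is a ratio of two matrix elements of a fundamental representation. A formula for the bracket follows \cite[Proposition 3.4]{S3}. These results are Theorem \ref{main} and Proposition \ref{brPi} below.

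Most of the work in \cite{S3} goes into constructing a normal ordering of the positive roots compatible with $s$. The construction uses Carter's decomposition of $s$ into two involutions, an induction over a chain of Levi subalgebras, several rounds of elementary transpositions, and an earlier construction from \cite{S2}. The cross--section theorem is a separate input.

We replace that construction by one rule: for a suitable $h$ in the Cartan subalgebra, list the positive roots not fixed by $s$ in decreasing order of the slope
$$
\mu(\alpha)=\frac{(s\alpha)(h)}{\alpha(h)}.
$$
The roots made negative by $s$ come last in this list because their slopes are negative. The others are moved forward by $s$ because $\cos^2x-\cos(x-\theta)\cos(x+\theta)=\sin^2\theta$. If $U_p\subset N$ is the subgroup corresponding to the roots from the $p$-th onwards, these two properties give $U_p\Sigma\subset\Sigma U_{p+1}$. Both the cross--section theorem and the factorization of $\Pi$ are read off from this inclusion, so Section \ref{zhel} uses only standard facts on root systems and algebraic groups. The theorem is proved for a class of orderings which contains those of \cite{S3} (Lemma \ref{compare}). The finer properties of the latter, which concern the two involutions, are not needed and are not reproved.

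Several ingredients come from earlier work. Ordering roots by a ratio of linear forms is a known device, see \cite[\S2.5]{BKT}; the pair of forms $\rho^\vee$, $\rho^\vee\circ w^{-1}$, which resembles ours, is used in \cite{KKOP}. The idea of following the rotation of roots in $s$--invariant planes is from \cite{S1}. Other proofs of cross--section theorems are given in \cite{HL,M,NTY}. Closest to ours is that of Nie, Tan and Yu \cite{NTY}, who filter $N$ by the number of steps in which $s$ makes a root negative and remove one layer at a time. Our induction is a root--by--root version of theirs; they do not consider formulas in terms of matrix elements. Lemma \ref{minor} is a condensed form of a computation in \cite{S3}, with matrix elements of the kind studied in \cite{FZ}. What is new here is the observation that $s$ strictly decreases the slope $\mu$, and the resulting single argument for the whole theorem.

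A second formula for the bracket is stated in \cite[Proposition 3.3]{S3}. It requires a correction term, which we supply in Proposition \ref{brgrad}; Remark \ref{counter} shows that the term cannot be dropped. Numbers of statements in \cite{S3} refer to the arXiv version.

\section{Slopes and operators of Zhelobenko type}\label{zhel}

In this section we construct the ordering and deduce the formula for $\Pi$. We start by fixing the notation.

Let $G$ be a connected simply connected complex semisimple group, $H$ a maximal torus, $\g\supset\h$ their Lie algebras, $\Delta$ the root system and $W$ the Weyl group. Fix root vectors $X_\alpha$ and put $X_\alpha(t)=\exp(tX_\alpha)$. An element of $W$ and a fixed representative of it in $G$ are denoted by the same letter.

Let $s\in W$. Write the real span of the coroots as an orthogonal sum $\h_0\oplus\dots\oplus\h_K$, where $\h_0$ is the fixed space of $s$, and for $i\geq1$ the space $\h_i$ is either a plane which $s$ rotates through an angle $\theta_i\in(0,\pi)$ or a line on which $s=-1$. Choose $h_i\in\h_i$ so that every root vanishing on $h_i$ vanishes on $\h_i$. For a root $\alpha$ let $i(\alpha)$ be the largest $i$ with $\alpha|_{\h_i}\neq0$, and put
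$$
\Delta_+=\{\alpha\in\Delta:\alpha(h_{i(\alpha)})>0\}.
$$
All systems of positive roots associated to $s$ in \cite{S1,S3} have this form. Clearly $i(s\alpha)=i(\alpha)$, and $\Delta_0=\{\alpha:i(\alpha)=0\}$ is the set of roots fixed by $s$. Put
$$
\Delta_\n=\Delta_+\setminus\Delta_0,\qquad \Delta_s=\{\alpha\in\Delta_+:s\alpha\notin\Delta_+\},\qquad h=\sum_{i=1}^KR^ih_i .
$$
For all large real $R$ we have
\begin{equation}\label{hsign}
\alpha(h)>0\ \text{ for }\alpha\in\Delta_\n,\qquad \alpha(h)=0\ \text{ for }\alpha\in\Delta_0 .
\end{equation}
In particular, $\Delta_0$ is generated by simple roots.

An ordering $\beta_1<\dots<\beta_D$ of $\Delta_+$ is \emph{normal} if every root which is a sum of two positive roots lies between them. Let $\alpha_i$ be the simple roots and $s_i$ the simple reflections. The normal orderings are exactly the sequences
$$
\beta_p=w_{p-1}\alpha_{i_p},\qquad w_0=1,\quad w_p=s_{i_1}\cdots s_{i_p}=s_{\beta_p}\cdots s_{\beta_1},
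$$
where $s_{i_1}\cdots s_{i_D}$ is a reduced word for the longest element of $W$ \cite{P}. One has $w_p^{-1}\beta_q\in\Delta_+$ for $q>p$.

Call two roots of $\Delta_\n$ \emph{linked} if they are joined by a chain of roots, possibly of length zero, whose consecutive differences lie in $\Delta_0$. Call a normal ordering \emph{admissible} if, for some $k$ and $d$,
\begin{itemize}
\item[(a)] $\Delta_s=\{\beta_k,\dots,\beta_d\}$ and $\Delta_0\cap\Delta_+=\{\beta_{d+1},\dots,\beta_D\}$;
\item[(b)] for $p<k$, every root linked to $s\beta_p$ comes after $\beta_p$.
\end{itemize}

\begin{proposition}\label{order}
Admissible orderings of $\Delta_+$ exist.
\end{proposition}

\begin{proof}
Put $\mu(\alpha)=(s\alpha)(h)/\alpha(h)$ for $\alpha\in\Delta_\n$, and $\mu=-\infty$ on $\Delta_0\cap\Delta_+$. We claim that for large $R$
\begin{equation}\label{drop}
\mu(s\alpha)<\mu(\alpha)\quad\text{whenever }\alpha,s\alpha\in\Delta_\n .
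\end{equation}
Let $i=i(\alpha)$ and $a_j=(s^j\alpha)(h_i)$. Since $a_0,a_1>0$, the space $\h_i$ is a plane, and $a_j=\rho\cos(x+j\theta_i)$ for some $\rho>0$ and $x$. As $R\to\infty$ we have $R^{-i}(s^j\alpha)(h)\to a_j$, so
$$
\mu(\alpha)-\mu(s\alpha)\longrightarrow\frac{a_1^2-a_0a_2}{a_0a_1}=\frac{\rho^2\sin^2\theta_i}{a_0a_1}>0 .
$$
This proves the claim. Fix $R$ for which (\ref{hsign}) and (\ref{drop}) hold.

Let $\prec$ be any normal ordering in which $\Delta_0\cap\Delta_+$ comes last. To get one, extend a reduced word for the longest element of the Weyl group of $\Delta_0$ to one for the longest element of $W$, and reverse the resulting ordering. Now list $\Delta_+$ by decreasing $\mu$, breaking ties by $\prec$.

This ordering is normal. Indeed, let $\alpha,\beta,\alpha+\beta\in\Delta_+$. If $\mu(\alpha)=\mu(\beta)$, the three roots have the same slope and are ordered by $\prec$. If $\mu(\alpha)$ and $\mu(\beta)$ are finite and distinct, $\mu(\alpha+\beta)$ lies strictly between them. If $\alpha\in\Delta_\n$ and $\beta\in\Delta_0$, then $\mu(\alpha+\beta)=\mu(\alpha)$ and $\alpha\prec\alpha+\beta$, so $\alpha<\alpha+\beta<\beta$.

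Property (a) holds because $\Delta_s=\{\alpha\in\Delta_\n:\mu(\alpha)<0\}$. Linked roots have equal slopes, so (b) follows from (\ref{drop}).
\end{proof}

From now on we fix an arbitrary admissible ordering. Let $L\supset H$ be the Levi subgroup with root system $\Delta_0$; it is normalized by $s$. Let $N$ and $\oN$ be the unipotent subgroups with roots $\Delta_\n$ and $-\Delta_\n$, and let $\n$, $\opn$ be their Lie algebras. Let $Z\subset L$ be the product of the derived group of $L$ and the centralizer of $s$ in $H$. Put
$$
N_s=N\cap s^{-1}\oN s,\qquad \Sigma=N_sZs^{-1},\qquad \cC=NZs^{-1}N,
$$
and $\Sigma_z=N_szs^{-1}$ for $z\in Z$.

For $1\leq p\leq d$ let $U_p$ be the set of products $X_{\beta_d}(t_d)\cdots X_{\beta_p}(t_p)$, and let $U_{d+1}=1$. By normality, a root which is the sum of two of $\beta_p,\dots,\beta_d$ is one of $\beta_{p+1},\dots,\beta_d$. Hence $U_p$ is a closed subgroup with coordinates $t_p,\dots,t_d$, and the coordinate $t_p$ is a homomorphism
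$$
\tau_p:U_p\to\CC,\qquad \ker\tau_p=U_{p+1}.
$$
By (a), $U_1=N$ and $U_k=N_s$.

\begin{lemma}\label{shift}
For $1\leq p\leq d$ and $z\in Z$ one has $U_p\Sigma_z\subset\Sigma_zU_{p+1}$.
\end{lemma}

\begin{proof}
If $p\geq k$ then $U_p\subset N_s$ and there is nothing to prove. If $p<k$, an element of $U_pN_s=U_p$ has the form $n_su$, where $n_s\in N_s$ and $u$ is a product of elements $X_{\beta_q}(t_q)$ with $p\leq q<k$. Then
$$
n_su\,zs^{-1}=n_szs^{-1}\cdot l(sus^{-1})l^{-1},\qquad l=sz^{-1}s^{-1}\in L .
$$
The root vectors of the roots linked to $s\beta_q$ span an $L$--submodule of $\n$, which lies in $\Lie U_{p+1}$ by (b). Therefore $l(sus^{-1})l^{-1}\in U_{p+1}$.
\end{proof}

In particular $\cC=N\Sigma N=\Sigma N$. The set $s\Sigma$ is closed in $\oN L$, and multiplication $\oN\times L\times N\to G$ is an open embedding. Thus $\cC$ is a locally closed subvariety of $G$, and multiplication $\Sigma\times N\to\cC$ is an isomorphism.

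Next we express $\tau_p$ by matrix elements. Let $v_{\omega_i}$ be a highest weight vector of the $i$-th fundamental representation and $(\cdot,\cdot)$ the contravariant form on that representation. We use only that the form is nondegenerate and that distinct weight spaces are orthogonal. Put
$$
v_p=w_{p-1}v_{\omega_{i_p}},\qquad v_p'=w_pv_{\omega_{i_p}}=s_{\beta_p}v_p .
$$
The vectors $v_{\omega_i}$ and $s_iv_{\omega_i}$ are highest and lowest vectors of a two--dimensional module over the $\mathfrak{sl}_2$ of the root $\alpha_i$. Applying $w_{p-1}$, we see that $X_{\beta_p}v_p'=c_p^{-1}v_p$ for a nonzero constant $c_p$, determined by $X_{\beta_p}$ and the representative $s_{\beta_p}$.

\begin{lemma}\label{minor}
If $1\leq p\leq d$ and $x=\bar nlu$ with $\bar n\in\oN$, $l\in L$, $u\in U_p$, then
$$
(v_p,xv_p)=(v_p,lv_p),\qquad c_p(v_p,xv_p')=\tau_p(u)\,(v_p,lv_p).
$$
\end{lemma}

\begin{proof}
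Since $w_j^{-1}\beta_q\in\Delta_+$ for $q>j$, the group $U_p$ fixes $v_p$ and $U_{p+1}$ fixes $v'_p$. As $u\in X_{\beta_p}(\tau_p(u))U_{p+1}$, we get $uv_p=v_p$ and $uv_p'=v_p'+c_p^{-1}\tau_p(u)v_p$. Grade the representation by the eigenvalues of $h$. By (\ref{hsign}), $L$ preserves the degree, $\opn$ lowers it, and $v_p'$ has smaller degree than $v_p$. Hence $(v_p,\bar nlv_p)=(v_p,lv_p)$ and $(v_p,\bar nlv_p')=0$.
\end{proof}

Put $\delta_p(z)=(v_p,szs^{-1}v_p)$ and let $Z'\subset Z$ be the open set where none of $\delta_1,\dots,\delta_d$ vanishes. It contains $Z\cap H$, because each $v_p$ spans a weight space. Every component of $Z$ meets $H$, so $Z'$ is dense in $Z$. Hence $\Sigma'=N_sZ's^{-1}$ and $\cC'=\Sigma'N$ are dense open subsets of $\Sigma$ and $\cC$. Following \cite{S3}, define rational functions $A_p$ on $G$ and substitutions $\Pi_p$ by
$$
A_p(g)=c_p\frac{(w_{p-1}v_{\omega_{i_p}},\,sg\,w_pv_{\omega_{i_p}})}{(w_{p-1}v_{\omega_{i_p}},\,sg\,w_{p-1}v_{\omega_{i_p}})},
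$$
$$
(\Pi_pf)(g)=f\bigl(X_{\beta_p}(A_p(g))\,g\,X_{\beta_p}(-A_p(g))\bigr).
$$

\begin{theorem}\label{main}
For every admissible ordering the following statements hold.

{\rm(i)} The map $N\times\Sigma\to\cC$, $(n,\sigma)\mapsto n^{-1}\sigma n$, is an isomorphism of varieties.

{\rm(ii)} Let $g=n^{-1}\sigma n$, where $\sigma\in\Sigma_z$ and $n=X_{\beta_d}(t_d)\cdots X_{\beta_1}(t_1)$. Put $g_1=g$ and $g_{p+1}=X_{\beta_p}(t_p)g_pX_{\beta_p}(-t_p)$. Then
$$
(v_p,sg_pv_p)=\delta_p(z),\qquad c_p(v_p,sg_pv_p')=t_p\,\delta_p(z).
$$
In particular, the regular functions $t_p$ on $\cC$ are given recursively by $t_p=A_p(g_p)$ wherever the denominator is nonzero, and this is so on all of $\cC'$.

{\rm(iii)} Let $\Pi=\Pi_1\circ\dots\circ\Pi_d$. For $f\in\CC[\cC]$ the function $\Pi f$ is defined on $\cC'$ and extends to the regular function $n^{-1}\sigma n\mapsto f(\sigma)$ on $\cC$. Thus $\Pi$ is a projection of $\CC[\cC]$ onto $\CC[\cC]^N$.
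\end{theorem}

\begin{proof}
Define a regular function $b_p$ on $\Sigma U_p\simeq\Sigma\times U_p$ by $b_p(\sigma u)=\tau_p(u)$. Its zero set is $\Sigma U_{p+1}$. By Lemma \ref{shift}, for $g\in\Sigma_zU_p$ and $x,y\in U_p$ we have
\begin{equation}\label{equiv}
xgy\in\Sigma_zU_p,\qquad b_p(xgy)=b_p(g)+\tau_p(y).
\end{equation}
Consequently the map
$$
\CC\times\Sigma U_{p+1}\to\Sigma U_p,\qquad (t,g')\mapsto X_{\beta_p}(-t)\,g'X_{\beta_p}(t),
$$
is an isomorphism, with inverse given by $t=b_p(g)$, $g'=X_{\beta_p}(t)gX_{\beta_p}(-t)$. Composing these isomorphisms for $p=d,\dots,1$ gives (i).

In (ii) we have $g_p=u^{-1}\sigma u$ with $u=X_{\beta_d}(t_d)\cdots X_{\beta_p}(t_p)$. By (\ref{equiv}), $g_p\in\Sigma_zu'$ for some $u'\in U_p$ with $\tau_p(u')=t_p$. So $sg_p\in\oN(szs^{-1})u'$, and Lemma \ref{minor} gives both identities. The case $p=1$ also shows that $g\in\cC'$ exactly when $z\in Z'$.

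For $g\in\cC'$, part (ii) gives
$$
(\Pi_1\cdots\Pi_df)(g_1)=(\Pi_2\cdots\Pi_df)(g_2)=\dots=f(g_{d+1})=f(\sigma).
$$
By (i), the right hand side is a regular $N$--invariant function of $g\in\cC$. It equals $f(g)$ if $f$ is invariant. This proves (iii).
\end{proof}

\begin{remark}
Lemma \ref{minor} does not involve $s$. Its proof works for any positive system and any normal ordering if we take $L=H$, $d=D$ and $h$ regular dominant. In that setting suppose that $\beta_1,\dots,\beta_m$ are the positive roots made negative by $w^{-1}$, so that $wNw^{-1}\subset\oN U_{m+1}$. For $p\leq m$ and $g\in Nw^{-1}HX_{\beta_m}(q_m)\cdots X_{\beta_p}(q_p)$, the lemma gives $q_p=c_p(v_p,wgv'_p)/(v_p,wgv_p)$. This is the formula of \cite[Proposition 2.8]{S3} for coordinates on Bruhat cells.
\end{remark}

The construction of $\Pi$ is complete. For comparison with \cite{S3} we check that the theorem applies to the particular orderings used there. Among the properties required of them in \cite[Proposition 2.2]{S3} are (a) and
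\begin{itemize}
\item[(b$'$)] if $\beta,s\beta\in\Delta_\n$ and $\gamma,\gamma'\in\Delta_0\cup\{0\}$, then $s\beta+\gamma'>\beta+\gamma$ whenever both sides are roots.
\end{itemize}

\begin{lemma}\label{compare}
A normal ordering satisfying {\rm(a)} and {\rm(b$'$)} is admissible.
\end{lemma}

\begin{proof}
The set $\Delta_\n\setminus\Delta_s$ is a union of classes of linked roots. Let $E$ be one of them. Then $sE$ is also a class, and we must show that $E$ precedes $sE$. The set $E$ consists of the weights of an irreducible $L$--submodule of $\n$. Let $\alpha$ be the highest weight and $\alpha'=w_L\alpha$ the lowest, where $w_L$ is the longest element of the Weyl group of $L$. By (a) and normality, adding a positive root of $\Delta_0$ moves a root of $\Delta_\n$ forward. So it suffices to prove $s\alpha'>\alpha$, and by (b$'$) we may assume $\alpha'\neq\alpha$.

Normalize the invariant scalar product by $\alpha\cdot\alpha=1$. Since $s$ fixes $\alpha-\alpha'$,
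$$
\alpha'\cdot\alpha=1+\alpha'\cdot s\alpha-\alpha\cdot s\alpha .
$$
Here $\alpha,\alpha',s\alpha$ are positive roots of equal length and $s\alpha\neq\alpha$, so $\alpha'\cdot s\alpha\geq-\frac12$ and $\alpha\cdot s\alpha\leq\frac12$. Thus $\alpha'\cdot\alpha\geq0$. As $\alpha\neq\alpha'$, the highest root $\gamma$ of some component of $\Delta_0$ has $\alpha\cdot\gamma>0$, and $w_L\gamma=-\gamma$ gives $\alpha'\cdot\gamma<0$. Hence $\beta=\alpha-\gamma$ is a root in $E$ with $\alpha'\cdot\beta>0$, and so $\gamma'=\alpha'-\beta\in\Delta_0\cup\{0\}$. Now (b$'$) gives $s\alpha'=s\beta+\gamma'>\beta+\gamma=\alpha$.
\end{proof}

\section{The Poisson bracket of q-W algebras}

In this section we apply Theorem \ref{main} to the bracket, whose definition we first recall. Let $\langle\cdot,\cdot\rangle$ be the Killing form and $\h'=(1-s)\h$. Let $P_\pm$ be the projections of $\g$ onto the sums of the positive and of the negative root spaces in the root decomposition, and let $P_{\h'}$ be the orthogonal projection onto $\h'$. Put
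$$
r=P_+-P_--\frac{1+s}{1-s}P_{\h'}.
$$
The left gradient of a function on $G$ is defined by $\langle X,\nabla\varphi(g)\rangle=\frac{d}{dt}\varphi(e^{tX}g)|_{t=0}$. The Semenov-Tian-Shansky bracket on $G$ is $\{\varphi,\psi\}_*(g)=B_g(\nabla\varphi(g),\nabla\psi(g))$, where
\begin{equation}\label{B}
B_g(\xi,\eta)=-\langle(r+1)\xi-(r-1)\xi',\,\eta-\eta'\rangle,
\end{equation}
with $\xi'=\Ad(g^{-1})\xi$ and $\eta'=\Ad(g^{-1})\eta$. Expanding (\ref{B}) gives the four--term expression used in \cite{S3}.

Let $\pi:\cC\to\Sigma$ be the map $n^{-1}\sigma n\mapsto\sigma$. By \cite[Section 5]{S1} there is a Poisson bracket on $\CC[\Sigma]$ such that
\begin{equation}\label{red}
\{\varphi,\psi\}(\sigma)=\{\widetilde\varphi,\widetilde\psi\}_*(\sigma),\qquad\sigma\in\Sigma,
\end{equation}
for any local extensions $\widetilde\varphi,\widetilde\psi$ of $\varphi\circ\pi,\psi\circ\pi$ to a neighbourhood of $\sigma$ in $G$. This is the definition of the Poisson q-W algebra.

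\begin{proposition}\label{brPi}
Let $\overline\varphi,\overline\psi\in\CC[G]$ restrict to $\varphi,\psi$ on $\Sigma$. Then
$$
\{\varphi,\psi\}=\{\Pi\overline\varphi,\Pi\overline\psi\}_*|_\Sigma .
$$
More precisely, the right hand side is defined on the dense open subset $\Sigma'$, and the left hand side is its regular extension to $\Sigma$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}(ii), none of the denominators occurring in $\Pi\overline\varphi$ and $\Pi\overline\psi$ vanishes on $\cC'$. So these functions are regular on a neighbourhood of $\cC'$ in $G$. By Theorem \ref{main}(iii) they agree on $\cC'$ with $\varphi\circ\pi$ and $\psi\circ\pi$. Now apply (\ref{red}).
\end{proof}

Lemma \ref{shift} also gives a formula in terms of derivatives along $\Sigma$. The group $Z$ normalizes $N_s$; put $\kk=\Lie(N_sZ)$. Right translation identifies every tangent space of $\Sigma$ with $\kk$. Let $Q$ be the projection of $\g$ onto $\opn$ along $\Lie(LN)$. For $\sigma\in\Sigma$ and $\xi\in\g$ put
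$$
\widehat\xi=\xi+\Ad(\sigma)\nu,\qquad \nu=\sum_{j=0}^{d-1}(Q\Ad\sigma)^j\,Q\bigl(\xi-\Ad(\sigma^{-1})\xi\bigr)\in\opn .
$$

\begin{proposition}\label{brgrad}
Let $\varphi,\psi\in\CC[\Sigma]$, and let $\xi,\eta\in\g$ be any elements whose pairings with $\kk$ are the differentials of $\varphi,\psi$ at $\sigma$. Then $\{\varphi,\psi\}(\sigma)=B_\sigma(\widehat\xi,\widehat\eta)$.
\end{proposition}

\begin{proof}
Lemma \ref{shift} gives $\sigma^{-1}U_p\sigma\subset\oN U_{p+1}$. So the operator on $\n$ obtained by applying $\Ad\sigma^{-1}$ and projecting to $\n$ along $\Lie(\oN L)$ has zero $d$-th power. The same holds for its transpose, the operator $Q\Ad\sigma$ on $\opn$. It follows that
$$
Q\bigl(\widehat\xi-\Ad(\sigma^{-1})\widehat\xi\,\bigr)=Q\bigl(\xi-\Ad(\sigma^{-1})\xi\bigr)-(1-Q\Ad\sigma)\nu=0 .
$$
Thus $\widehat\xi$ is orthogonal to $(1-\Ad\sigma)\n$, the tangent space to the $N$--orbit of $\sigma$. Also $\widehat\xi-\xi$ is orthogonal to $\kk$, because $\Ad(\sigma^{-1})\kk=\Ad(s)\kk\subset\Lie(\oN L)$. By Theorem \ref{main}(i), $\widehat\xi$ therefore restricts to the differential of $\varphi\circ\pi$ on $T_\sigma\cC$, and so it is the gradient at $\sigma$ of a local extension of $\varphi\circ\pi$. The same holds for $\widehat\eta$ and $\psi$, and (\ref{red}) applies.
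\end{proof}

\begin{remark}\label{counter}
The formula of \cite[Proposition 3.3]{S3} reads $\{\varphi,\psi\}(\sigma)=B_\sigma(\xi,\eta)$, where $\xi,\eta$ are gradients on the group $N_sZ$. We understand these as elements of the subalgebra opposite to $\kk$, which the Killing form identifies with $\kk^*$. In this form the formula fails.

Take $G=SL_3$ and $s=E_{13}-E_{22}+E_{31}$, and rescale the Killing form to the trace form. Then $N_s=N$ is the upper unitriangular group, $Z=\{\mathrm{diag}(a,a^{-2},a)\}$ and $r=P_+-P_-$. Put $T=\mathrm{diag}(1,-2,1)$, write $\sigma=ms^{-1}$, and let $\varphi=m_{33}=a$, $\psi=m_{12}$. The gradients on $NZ$ are $\xi=aT/6$ and some $\eta\in\opn+\CC T$. Since $\xi'-\xi\in\opn$, we have $(r+1)\xi-(r-1)\xi'=2\xi'$, and so $B_\sigma(\xi,\eta)=-2\langle\xi'-\xi,\eta\rangle=0$.

On the other hand, the matrix entry $g_{31}$ is an $N$--invariant extension of $\varphi$. Its gradient at $\sigma$ is $\zeta=\sigma E_{13}-a/3$, with $\zeta'=E_{13}\sigma-a/3$. Both matrices are upper triangular, and $(r+1)\zeta-(r-1)\zeta'\in aT/3+\n$. Conjugation by $N$ preserves $\psi\circ\pi$, while conjugation by $e^{tT}$ preserves $\Sigma$ and multiplies $\psi$ by $e^{3t}$. Hence (\ref{B}) and (\ref{red}) give $\{\varphi,\psi\}=-a\,m_{12}\neq0$.
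\end{remark}

\end{document}
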